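# Stochastic differential games have a value under arbitrary asymmetric information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players control the drift of a diffusion with random, path-dependent coefficients. Each observes the opponent's control and a private filtration. We prove that under Isaacs' condition the zero-sum game has a value, whatever the two filtrations are. This covers private information that evolves on both sides, and private noisy observations of the controlled state. It answers a question of Gensbittel and Rainer, which was open even when one player observes a Brownian motion and the other has no private information.

Without Isaacs' condition, the values of the time-discretized games converge uniformly over all information structures. For repeated games we obtain the Mertens–Zamir convergence theorem for arbitrary type spaces, with an error of optimal order that does not depend on the information. We also prove that two-player nonzero-sum differential games have ε-Nash equilibria under an absolute continuity condition on the private information. The proofs rest on a coupling that translates strategies between time scales without computing beliefs.

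## 1. Introduction

### Previous results

In a game with asymmetric information, a player who uses private information also reveals it. Aumann and Maschler [1] and Mertens and Zamir [18] proved that the values of repeated zero-sum games converge when each player has finitely many possible types. The error after $N$ stages is $O(N^{-1/2})$, and this order is optimal [24].

Cardaliaguet [5] and Cardaliaguet and Rainer [7] proved that differential games and stochastic differential games with finitely many independent types have a value. Grün [16], whose paper is our starting point, represented this value in the one-sided case by a minimization of BSDE solutions over belief martingales. Later work treats correlated finite types [20], a continuum of initial positions [6], and games without Isaacs' condition [4]. In all these papers the private information is received before play begins.

Much less is known when private information arrives during play.

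- The limit of the discretized values exists for privately observed finite Markov chains [8], and for a one-sided model with a public diffusion signal [10]. Symmetric information is treated in [22].
- Gensbittel [11] proved that the continuous-time game has a value when one player observes a controlled finite Markov chain and the other observes only the controls.
- Gensbittel and Rainer [13] identified the limit of the discretized values when one player observes a Brownian motion. They left open whether the continuous-time game has a value, writing that "there is actually no way to handle its lower value function".

For stopping games, a value theorem with general filtrations is known [9]. To my knowledge there has been no such theorem for differential games. For nonzero-sum stochastic differential games, the general existence result [3] assumes complete information.

The main obstacle is that the existing proofs use dynamic programming on beliefs. When both players keep receiving correlated private signals, the relevant state is an infinite hierarchy of beliefs. Finite approximation does not remove the difficulty uniformly, because the space of information structures is not totally bounded for the distance defined by zero-sum values [12].

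### New results

- **Theorem A.** The continuous-time game has a value for arbitrary filtrations on both sides.
- **Theorem B.** Without Isaacs' condition, the discretized values converge, uniformly over all pairs of filtrations.
- **Theorem C.** For $N$-stage repeated games with finite action sets $U,V$ and arbitrary information, the error is at most $\sqrt{2|U||V|/N}$.
- **Theorem D.** Two-player nonzero-sum games have ε-equilibria, in particular with finite private types or private noisy observations.

The controls are observed, and they affect the volatility and the signals only through the state. We therefore do not recover the controlled volatility of [7] or the controlled jump rates of [8, 11]. Some restriction of this kind is necessary: Section 8 shows that Theorem B is false with controlled volatility.

### Method

We run the continuous-time game alongside a discrete-time game, and connect them by a *translator*. The translator plays for player 1 in the first game and for player 2 in the second, and keeps the two trajectories close. It needs no private information, so either player can simulate it. This transfers optimal strategies from the discrete game to the continuous one.

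Steering two systems towards each other with the two halves of a saddle point is the idea of Krasovskii and Subbotin's control with a guide [17]. Our estimates are those of Blackwell's approachability [2] and of exponential weights [14]. The new point is that the guide is an entire game with incomplete information, and that the steering can be done with common information alone.

## 2. Model and statements

### Dynamics and payoff

Let $(\Omega,(\mathcal F_t)_{t\in[0,1]},P)$ carry a finite-dimensional $(\mathcal F_t)$-Brownian motion $B$. The σ-field $\mathcal F_0$ need not be trivial. Player 1 (she) chooses $u_t\in U$ and player 2 (he) chooses $v_t\in V$, where $U,V$ are compact metric spaces. The state starts from an $\mathcal F_0$-measurable $X_0\in\mathbb R^d$ and solves

$$dX_t=b(t,X_{\cdot\wedge t},u_t,v_t)\,dt+\sigma(t,X_{\cdot\wedge t})\,dB_t .$$

Player 1 minimizes, and player 2 maximizes,

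$$J(u,v)=E\Big[L\Big(g(X)+\int_0^1 f(t,X_{\cdot\wedge t},u_t,v_t)\,dt\Big)\Big],$$

where

$$L=\exp\Big(\int_0^1\theta(t,X_{\cdot\wedge t})\cdot dB_t-\frac12\int_0^1|\theta(t,X_{\cdot\wedge t})|^2dt\Big).$$

The density $L$ models noisy observation of the state; see Example 3. All coefficients may depend on $\omega$, and $\sigma$ may be degenerate. We assume throughout:

**(H)** The coefficients $b,f,\sigma,\theta$ are progressively measurable, and $g$ is $\mathcal F_1$-measurable. All five are bounded by $M$ and are $M$-Lipschitz in $x\in C([0,1];\mathbb R^d)$. The coefficients $b,f$ are continuous in $(u,v)$, and

$$\varpi(\delta):=\sup_{|t-s|\le\delta}E\sup_{x,u,v}\big|(b,f)(t,x,u,v)-(b,f)(s,x,u,v)\big|\longrightarrow0\quad\text{as }\delta\to0.$$

We write $\|\cdot\|$ for supremum norms. The letter $C$ denotes constants that depend only on $M$ and the dimensions.

### Information and strategies

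Player $i$ observes the opponent's control and an **arbitrary** filtration $\mathcal G^i_t\subset\mathcal F_t$. The common information is $\mathcal C_t=\mathcal G^1_t\cap\mathcal G^2_t$.

Player $i$ also has a private random seed $\xi_i$, uniform on $[0,1]$. We work on $\Omega\times[0,1]^3$ with the product measure. The extra coordinates $\xi_1,\xi_2,\zeta$ are added to $\mathcal F_0$, and *controls* are progressively measurable processes on this space. A seed can be split into countably many independent seeds, and two seeds can be merged into one.

Let $\mathcal U,\mathcal V$ be the spaces of measurable maps from $[0,1]$ to $U,V$, with convergence in measure. Let $\mathcal V_t$ be the σ-field on $\mathcal V$ generated by restriction to $[0,t]$, and put

$$\mathcal A_t=\mathcal G^1_t\otimes\mathcal B([0,1])\otimes\mathcal V_t .$$

A map $\alpha:\Omega\times[0,1]\times\mathcal V\to\mathcal U$ is:

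- a *rule* if $\alpha|_{[0,t]}$ is $\mathcal A_t$-measurable for every $t$;
- a *strategy* if there is a partition $(a_j)$ of $[0,1]$ such that each $\alpha|_{[0,a_{j+1}]}$ is $\mathcal A_{a_j}$-measurable;
- a *strategy with uniform delay* if, for some $\delta>0$, each $\alpha|_{[0,t]}$ is $\mathcal A_{(t-\delta)^+}$-measurable.

Each class contains the next. The definitions for player 2 are symmetric.

A strategy of one player and a rule of the other determine a unique outcome $(u,v)$ with $u=\alpha(\omega,\xi_1,v)$ and $v=\beta(\omega,\xi_2,u)$, by induction along the partition. The restriction of the outcome to $[0,t]$ is measurable at time $t$, so the outcome has a progressively measurable version. Denote its payoff by $J(\alpha,\beta)$, and set

$$W^+=\inf_\alpha\sup_\beta J(\alpha,\beta),\qquad W^-=\sup_\beta\inf_\alpha J(\alpha,\beta),$$

where $\alpha,\beta$ range over strategies. Clearly $W^-\le W^+$.

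We use two related games.

**The grid game $\Gamma_\pi$.** Let $\pi=\{0=t_0<\dots<t_N=1\}$, $\tau_m=t_{m+1}-t_m$ and $|\pi|=\max_m\tau_m$. At time $t_m$ the players simultaneously choose actions $u'_m\in U$ and $v'_m\in V$, and hold them until $t_{m+1}$. Player $i$'s choice is a measurable function of $\mathcal G^i_{t_m}$, the seed and the opponent's past actions.

**The relaxed game.** This is the continuous-time game with $U,V$ replaced by the spaces of probability measures $\Delta(U),\Delta(V)$. Functions on $U\times V$ are extended by integration against product measures, which preserves supremum norms.

### Isaacs' condition

For $\varphi\in C(U\times V)$, let

$$\operatorname{gap}\varphi=\min_u\max_v\varphi-\max_v\min_u\varphi .$$

**(I)** For every $t$, every deterministic pair of step controls with state $X$, and all bounded $\mathcal F_t$-measurable $p\in\mathbb R^d$ and $\lambda\ge0$,

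$$\operatorname{gap}E\big[p\cdot b(t,X_{\cdot\wedge t},\cdot,\cdot)+\lambda f(t,X_{\cdot\wedge t},\cdot,\cdot)\,\big|\,\mathcal C_t\big]=0\quad\text{a.s.}$$

Condition (I) holds for all filtrations if $b$ and $f$ are sums of a term in $u$ and a term in $v$. It also holds if they are affine in each control on convex action sets. In Examples 1 and 2 it follows from the Isaacs conditions assumed in the literature.

### Results

Every $\Gamma_\pi$ has a value, denoted $W_\pi$ (Lemma 5).

**Theorem A.** *Assume (I). Then $W^+=W^-=:W$. Moreover, for every $\varepsilon>0$ there is $\delta>0$, independent of $\mathcal G^1$ and $\mathcal G^2$, such that whenever $|\pi|\le\delta$:*

1. *$|W_\pi-W|\le\varepsilon$;*
2. *each player has a strategy with uniform delay, constant on the intervals of $\pi$, that guarantees $W$ up to $\varepsilon$ against every rule of the opponent.*

By the second assertion, the value does not depend on which notion of delay is used.

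**Theorem B.** *Without (I), all conclusions of Theorem A hold for the relaxed game, with the same numbers $W_\pi$. In particular $W_\pi$ converges as $|\pi|\to0$, uniformly over all pairs of filtrations.*

**Theorem C.** *Let $U,V$ be finite and $J=E\int_0^1f(\omega,u_t,v_t)\,dt$ with $|f|\le1$. For arbitrary filtrations, the value $W$ of the relaxed game satisfies*

$$|W_\pi-W|\le\Big(2|U||V|\sum_m\tau_m^2\Big)^{1/2}.$$

With constant filtrations and $\tau_m=1/N$, the game $\Gamma_\pi$ is the $N$-stage repeated game with incomplete information on both sides. The state and type spaces, and their correlation, are arbitrary.

For the nonzero-sum game, player $i$ maximizes $J^i=E[L\,g^i(X)]$, with $g^i$ as in (H). Running payoffs can be included as coordinates of $X$. We use a version of the absolute continuity condition of Milgrom and Weber [19] that allows arbitrary public information.

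**(AC)** There are filtrations $\mathcal P^0,\mathcal P^1,\mathcal P^2$ with $\mathcal G^i_t=\mathcal P^0_t\vee\mathcal P^i_t$. On $\mathcal P^0_1\otimes\mathcal P^1_1\otimes\mathcal P^2_1$, the law of $\omega\mapsto(\omega,\omega,\omega)$ is absolutely continuous with respect to $P\otimes P\otimes P$.

**Theorem D.** *Assume (AC), and (I) with $f=0$. For every $\varepsilon>0$ the continuous-time nonzero-sum game has an ε-Nash equilibrium in strategies.*

Condition (I) is automatic if the action sets are taken to be $\Delta(U),\Delta(V)$. Condition (AC) holds for finite private types, however they are correlated with each other and with the public information. It also holds in Example 3.

### Examples

**1. The game of [16].** Both players observe $B$, and player 1 also knows a finite type $\mathbf i$, with $f=l_{\mathbf i}$ and $g=g_{\mathbf i}$. The conditional expectation in (I) has the form $\bar p\cdot b+\sum_i\lambda_il_i$ with $\lambda_i\ge0$. So (I) follows from the Isaacs condition of [16], by homogeneity and continuity. Theorem A allows $\mathbf i$ to be replaced by evolving private signals on both sides.

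**2. The question of [13].** Here the running cost is $f(t,Z_t,u,v)$, where $Z$ is a Brownian motion observed by player 1, and $\mathcal G^2$ is trivial. The expectation in (I) is a nonnegative multiple of $\int f(t,z,\cdot,\cdot)\,m(dz)$, for a probability $m$ with finite second moment. The Isaacs condition of [13] says that this function has zero gap.

By Theorem A the continuous-time game has a value, equal to $\lim W_\pi$. The discrete payoffs in [13] differ from ours by at most $\varpi(|\pi|)$. The martingale formula and the Hamilton–Jacobi characterization of [13] therefore describe the value of the continuous-time game.

**3. Private noisy observations.** Write $B=(B^0,Y^0,Y^1,Y^2)$, and let $B^0$ drive the state. Take $\theta=(0,\theta^0,\theta^1,\theta^2)(t,X_t)$, and let $\mathcal G^i$ be generated by $(Y^0,Y^i)$. Under the probability $L\cdot P$,

$$dY^j_t=\theta^j(t,X_t)\,dt+d\widetilde B^j_t ,$$

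with independent Brownian noises $\widetilde B^j$. This is the usual reference-probability formulation of partial observation. Each player sees a public and a private measurement of the controlled state.

## 3. Grid games and translators

Fix $\pi$ and finite sets $U_0\subset U$, $V_0\subset V$. Let $\Gamma^0_\pi$ be the grid game with actions restricted to $U_0,V_0$.

For a deterministic sequence $h$ of action pairs, let $X^h$ be the corresponding state. Consider any play of $\Gamma^0_\pi$. On the event that its first $m$ action pairs are those of $h$, its state equals $X^h$ on $[0,t_m]$ almost surely. This follows stage by stage from pathwise uniqueness and the local property of stochastic integrals. The same holds for the integrals defining $L$.

**Lemma 1.** *The game $\Gamma^0_\pi$ has a value $W^0_\pi$, and both players have optimal strategies.*

*Proof.* We use realization plans, as in [23]. A *plan* of player 1 is a family of nonnegative variables $r_m(h)\in L^\infty(\mathcal G^1_{t_m})$, $0\le m<N$, such that $r_m(h)$ depends on $h$ only through $(u'_0,v'_0,\dots,v'_{m-1},u'_m)$ and

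$$\sum_{u'_m}r_m=r_{m-1},\qquad r_{-1}=1 .$$

A strategy defines a plan: $r_m(h)(\omega)$ is the measure of the set of seeds for which it answers $v'_0,\dots,v'_{m-1}$ with $u'_0,\dots,u'_m$. Conversely, a plan is realized by choosing $u'_m$ with probability $r_m/r_{m-1}$, and arbitrarily where $r_{m-1}=0$. Plans of player 2 are defined in the same way.

The seeds are independent, so plans $r^1,r^2$ give the payoff

$$J=\sum_hE\big[r^1_{N-1}(h)\,r^2_{N-1}(h)\,F_h\big],\tag{1}$$

where $F_h\in L^1$ is the variable $L(g+\int f)$ for the controls $h$. The sets of plans are convex and weak\* compact. The expression (1) is affine and weak\* continuous in each plan separately. Sion's minimax theorem [21] gives a saddle point. ∎

We call the continuous-time game, relaxed or not, the *real* game. Its controls are $(u,v)$, and those of the grid game are $(u',v')$.

A **translator** is a measurable procedure that, at each time $t_m$, outputs a real action $u_m$ for player 1 and a grid action $v'_m\in V_0$ for player 2. It may use only

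$$\mathcal C_{t_m},\qquad\zeta,\qquad u'_0,\dots,u'_{m-1},\qquad v|_{[0,t_m]} .$$

Given a translator, a strategy $\alpha'$ of player 1 in $\Gamma^0_\pi$, and a rule $\beta$ of player 2, define four controls recursively. At stage $m$:

1. The translator outputs $(u_m,v'_m)$, and we set $u=u_m$ on $[t_m,t_{m+1})$.
2. The strategy $\alpha'$, with seed $\xi_1$, outputs $u'_m$ in response to $v'_0,\dots,v'_{m-1}$.
3. The rule $\beta$, with seed $\xi_2$, outputs $v$ on $[t_m,t_{m+1})$ in response to $u$.

**Lemma 2 (coupling).** *There are a real strategy $\alpha$, not depending on $\beta$, and a grid strategy $\beta'$, not depending on $\alpha'$, such that*

$$J(u,v)=J(\alpha,\beta),\qquad J(u',v')=J(\alpha',\beta').$$

*Proof.* In the real game, give player 1 the seed $(\xi_1,\zeta)$. She observes $v$ and $\mathcal G^1\supset\mathcal C$, so she can carry out steps 1 and 2. This defines $\alpha$, and $(u,v)$ is its outcome against $\beta$.

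In the grid game, give player 2 the seed $(\xi_2,\zeta)$. At time $t_m$ he knows $u'_0,\dots,u'_{m-1}$ and $\mathcal G^2_{t_m}\supset\mathcal C_{t_m}$. He can therefore carry out steps 1 and 3 for all earlier stages, and then step 1 for stage $m$. This defines $\beta'$, and $(u',v')$ is its outcome against $\alpha'$. ∎

It remains to find a translator for which $J(u,v)\le J(u',v')+o(1)$, uniformly in $\alpha'$ and $\beta$.

## 4. Proof of Theorem C

The real game is the relaxed one. Let $e_a$ denote the Dirac mass at $a$, and put

$$D_m=\int_0^{t_m}\big(u_t\otimes v_t-e_{u'_t}\otimes e_{v'_t}\big)\,dt\in\mathbb R^{U\times V}.$$

The translator regards $D_m$ as a matrix game. It selects, measurably, optimal mixed actions $u_m$ for the minimizer and $y_m$ for the maximizer. Then

$$\langle D_m,\;u_m\otimes\nu-\mu\otimes y_m\rangle\le0\qquad\text{for all }\mu\in\Delta(U),\ \nu\in\Delta(V).\tag{2}$$

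It plays $u_m$ and draws $v'_m$ from $y_m$ using $\zeta_m$, where $\zeta=(\zeta_0,\zeta_1,\dots)$ is split into independent seeds.

Let $E_m$ denote conditional expectation given $(\omega,\xi_1,\xi_2,\zeta_0,\dots,\zeta_{m-1})$. These data determine $D_m,u_m,y_m,u'_m$ and $v|_{[0,t_{m+1}]}$. Given them, $v'_m$ has law $y_m$. So (2) gives $E_m\langle D_m,D_{m+1}-D_m\rangle\le0$.

Two probability vectors are at squared Euclidean distance at most 2, so $|D_{m+1}-D_m|^2\le2\tau_m^2$. Hence $E|D_N|^2\le2\sum_m\tau_m^2$, and

$$J(u,v)-J(u',v')=E\langle f,D_N\rangle\le\Big(2|U||V|\sum_m\tau_m^2\Big)^{1/2}=:\epsilon_\pi .$$

Take $\alpha'$ optimal in $\Gamma_\pi$. Lemma 2 gives $W^+\le W_\pi+\epsilon_\pi$, and symmetrically $W^-\ge W_\pi-\epsilon_\pi$. Letting $|\pi|\to0$ shows that $W^+=W^-$, and the bound follows. ∎

## 5. Preparations for the general case

Let $c_0=f$, and let $c_1,\dots,c_{2d}$ be the coordinates of $b$ and of $-b$. Write

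$$c_k[t,X]=c_k(t,X_{\cdot\wedge t},\cdot,\cdot),$$

a random element of $C(U\times V)$. Controls in Lemmas 3 and 4 may be relaxed.

**Lemma 3 (stability).** *Let $(u,v)$ and $(u',v')$ be pairs of controls, with states $X$ and $X'$. Define their defect by*

$$R=\max_k\sup_{t\le1}\int_0^t\big(c_k[s,X'](u_s,v_s)-c_k[s,X'](u'_s,v'_s)\big)\,ds .$$

*Then $J(u,v)\le J(u',v')+C\sqrt{ER}$.*

*Proof.* We have $0\le R\le2M$, so $ER^2\le2M\,ER$. Also

$$X_t-X'_t=\int_0^t\big(b[s,X]-b[s,X']\big)(u_s,v_s)\,ds+\int_0^t\big(\sigma(s,X_{\cdot\wedge s})-\sigma(s,X'_{\cdot\wedge s})\big)dB_s+\rho_t ,$$

where $|\rho_t|\le\sqrt d\,R$, because both signs of $b$ occur among the $c_k$. The inequalities of Doob and Gronwall give $E\|X-X'\|^2\le C\,ER$.

It follows that the densities satisfy $E|\log L-\log L'|^2\le C\,ER$. Their second moments are at most $e^{M^2}$, and $|L-L'|\le(L+L')|\log L-\log L'|$. Hence $E|L-L'|\le C\sqrt{ER}$.

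Let $G,G'$ be the two values of $g+\int f$. Then $|G'|\le2M$ and $G-G'\le2M\|X-X'\|+R$. The claim follows by applying Cauchy–Schwarz to

$$J(u,v)-J(u',v')=E[L(G-G')]+E[(L-L')G'].\qquad∎$$

**Lemma 4 (finite approximation).** *For $\varepsilon\in(0,1)$ there are $\varphi_1,\dots,\varphi_n\in C(U\times V)$, bounded by $M$, such that for all controls and all $t,k$,*

$$P\big(\min_i\|c_k[t,X]-\varphi_i\|>\varepsilon\big)\le\varepsilon.\tag{3}$$

*They do not depend on $\mathcal G^1,\mathcal G^2$.*

*Proof.* Put $\gamma=\varepsilon/(M+3)$. Since $b,\sigma$ are bounded, the laws of $X_{\cdot\wedge t}$, over all times and controls, form a tight family. Choose finitely many paths $x_j$ such that each $X_{\cdot\wedge t}$ is within $\gamma$ of one of them with probability at least $1-\gamma$. Choose a finite set of times whose mesh $\delta$ satisfies $\varpi(\delta)\le\gamma^2$.

Outside an event of probability $2\gamma$, the function $c_k[t,X]$ is then within $(M+1)\gamma$ of one of the finitely many random functions $c_k(s,x_j,\cdot,\cdot)$, where $s$ is a chosen time. The space $C(U\times V)$ is separable. So, with probability at least $1-\gamma$, all these random functions are within $\gamma$ of a fixed finite subset of its ball of radius $M$. ∎

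From now on, fix $\varepsilon$ and these functions. By uniform continuity, choose finite sets $U_0\subset U$, $V_0\subset V$ and Borel *rounding maps* $\kappa:U\to U_0$, $\kappa:V\to V_0$ such that rounding either argument changes each $\varphi_i$ by at most $\varepsilon$.

**Lemma 5.** *The game $\Gamma_\pi$ has a value $W_\pi$, and $|W_\pi-W^0_\pi|\le C\sqrt\varepsilon$.*

*Proof.* Let player 1 use an optimal strategy of $\Gamma^0_\pi$, applied to the rounded actions of her opponent. Any strategy of player 2 in $\Gamma_\pi$, followed by rounding, is a strategy in $\Gamma^0_\pi$. By (3), the defect between the actual play and the rounded play satisfies $ER\le C\varepsilon$.

By Lemma 3, the upper value of $\Gamma_\pi$ is at most $W^0_\pi+C\sqrt\varepsilon$. Symmetrically, the lower value is at least $W^0_\pi-C\sqrt\varepsilon$. The upper and lower values do not depend on $\varepsilon$, so they coincide. ∎

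Combinations of the $\varphi_i$ need not have pure saddle points. The next lemma uses the common information to select a subfamily whose combinations nearly do.

**Lemma 6 (active sets).** *Assume (I). For each $t$ and each deterministic pair $h$ of step controls on $[0,t]$, there is a $\mathcal C_t$-measurable random set $S(t,h)\subset\{1,\dots,n\}$ such that almost surely:*

*(a) if $\|c_k[t,X^h]-\varphi_i\|\le\varepsilon$ for some $k$, then $i\in S(t,h)$;*

*(b) $\operatorname{gap}\big(\sum_iw_i\varphi_i\big)\le2\varepsilon$ for every probability vector $w$ supported on $S(t,h)$.*

*In the relaxed game the same holds without (I), with the gap taken over $\Delta(U)\times\Delta(V)$.*

*Proof.* In the relaxed game every gap is zero by the minimax theorem, so take $S=\{1,\dots,n\}$.

Otherwise, let $A_i$ be the event that $\|c_k[t,X^h]-\varphi_i\|\le\varepsilon$ for some $k$. On $A_i$, let $k(i)$ be the least such $k$. Put

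$$q_i=P(A_i\mid\mathcal C_t),\qquad S=\{i:q_i>0\}.$$

Since $P(A_i\cap\{q_i=0\})=0$, (a) holds. For $i\in S$, the function

$$\chi_i=q_i^{-1}E\big[1_{A_i}\,c_{k(i)}[t,X^h]\,\big|\,\mathcal C_t\big]$$

is within $\varepsilon$ of $\varphi_i$. Let $q=\prod_{i\in S}q_i>0$. For nonnegative rational $w_1,\dots,w_n$,

$$q\sum_{i\in S}w_i\chi_i=E\Big[\sum_{i\in S}w_i\frac q{q_i}1_{A_i}\,c_{k(i)}[t,X^h]\ \Big|\ \mathcal C_t\Big].$$

As $0\le q/q_i\le1$, the right side has the form in (I), so its gap is zero. By homogeneity and continuity, almost surely every nonnegative combination of $(\chi_i)_{i\in S}$ has zero gap. The gap is 2-Lipschitz, so (b) follows. ∎

## 6. Proof of Theorems A and B

For Theorem B, the real game is the relaxed game. Minima and maxima below are over the action sets of the real game.

### The translator

Choose an integer $K$ with $K^{-1/2}+\varpi(3/K)\le\varepsilon$. Let $\pi$ satisfy

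$$|\pi|<1/K,\qquad K\log(2n)\sqrt{|\pi|}\le\varepsilon.\tag{4}$$

These conditions do not involve $\mathcal G^1,\mathcal G^2$. Put $\eta=|\pi|^{-1/2}$.

For $0\le\ell\le K$, let $s_\ell$ be the first point of $\pi$ that is at least $\ell/K$. Set $s_{-1}=t_{-1}=0$. The *windows* $[s_\ell,s_{\ell+1})$ are nonempty, have length at most $2/K$, and satisfy $s_{\ell+1}-s_{\ell-1}\le3/K$.

In window $\ell$, let $S_\ell=S(s_{\ell-1},h)$, where $h$ is the grid play before $s_{\ell-1}$. Define

$$D^i_\ell(t)=\int_{s_\ell}^{t\vee s_\ell}\big(\varphi_i(u_s,v_s)-\varphi_i(u'_s,v'_s)\big)\,ds .$$

If $S_\ell$ is empty, the translator plays fixed actions throughout the window. Otherwise, at each $t_m\in[s_\ell,s_{\ell+1})$ it forms

$$w^i_m=\frac{\exp(\eta D^i_\ell(t_{m-1}))}{\sum_{j\in S_\ell}\exp(\eta D^j_\ell(t_{m-1}))}\quad(i\in S_\ell),\qquad\psi_m=\sum_{i\in S_\ell}w^i_m\varphi_i .$$

It then selects, as Borel functions of $w_m$,

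$$u_m\in\operatorname*{argmin}_u\max_v\psi_m(u,v),\qquad y_m\in\operatorname*{argmax}_v\min_u\psi_m(u,v).$$

It outputs $u_m$ and $v'_m=\kappa(y_m)$. In the relaxed game, it instead draws a point from $y_m$ using $\zeta_m$, and rounds that point to obtain $v'_m$.

The action $u_m$ uses only data available to player 1 at time $t_{m-1}$. So the strategy $\alpha$ of Lemma 2 has uniform delay $\min_m\tau_m$.

### Step 1: the active functions

Let $\Theta_\ell=\max\big(\{0\}\cup\{D^i_\ell(s_{\ell+1}):i\in S_\ell\}\big)$. We show that

$$\sum_{\ell<K}E\Theta_\ell\le C\varepsilon.\tag{5}$$

Only finitely many pairs $(t,h)$ occur, so we may assume that Lemma 6 holds for all of them. Consider a stage $m$ in a window with $S_\ell\ne\emptyset$. Put $\Delta^i=D^i_\ell(t_{m+1})-D^i_\ell(t_m)$, so that $|\Delta^i|\le2M\tau_m$.

Let $E_m$ be as in Section 4. Under this conditioning, $v'_m$ is the only part of stage $m$ that can still be random. The rounding property and Lemma 6(b) give

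$$\sum_iw^i_mE_m\Delta^i\le\tau_m\Big(\max_v\psi_m(u_m,v)-\min_u\psi_m(u,y_m)+\varepsilon\Big)\le3\varepsilon\tau_m.\tag{6}$$

Let $\Phi(t)=\sum_{i\in S_\ell}\exp(\eta D^i_\ell(t))$ and $\tilde w^i=\exp(\eta D^i_\ell(t_m))/\Phi(t_m)$. Each ratio $\tilde w^i/w^i_m$ lies between $e^{-4M\eta|\pi|}$ and $e^{4M\eta|\pi|}$. Since $\eta|\pi|\le1$,

$$\sum_i|\tilde w^i-w^i_m|\le C\eta|\pi|,\qquad e^{\eta\Delta^i}\le1+\eta\Delta^i+C\eta^2\tau_m^2 .$$

Together with (6), this yields

$$E_m\Phi(t_{m+1})=\Phi(t_m)\sum_i\tilde w^iE_me^{\eta\Delta^i}\le\Phi(t_m)\exp\big(\eta\tau_m(3\varepsilon+C\eta|\pi|)\big).$$

The resulting bound on $E_m\Phi(t_{m+1})$ also holds when $S_\ell$ is empty, since then $\Phi=0$. Now $\Phi(s_\ell)\le n$ and $e^{\eta\Theta_\ell}\le1+\Phi(s_{\ell+1})$. Iterating and applying Jensen's inequality gives

$$E\Theta_\ell\le\eta^{-1}\log(2n)+(s_{\ell+1}-s_\ell)(3\varepsilon+C\eta|\pi|).$$

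Summing over $\ell$ and using (4) proves (5).

### Step 2: the defect

Let $X'$ be the state of the grid play. For $t$ in window $\ell$, put $\underline t=s_{\ell-1}$. By (H) and the boundedness of $b,\sigma$,

$$E\big\|c_k[t,X']-c_k[\underline t,X']\big\|\le\varpi(3/K)+CK^{-1/2}\le C\varepsilon.\tag{7}$$

Let $\mathcal N_{k,\ell}$ be the event that $c_k[s_{\ell-1},X']$ is farther than $\varepsilon$ from every $\varphi_i$. By (3), $P(\mathcal N_{k,\ell})\le\varepsilon$.

Outside this event, $c_k[s_{\ell-1},X']$ is within $\varepsilon$ of some $\varphi_i$. Up to time $s_{\ell-1}$, the state $X'$ equals $X^h$ for the realized history $h$. Thus $i\in S_\ell$ by Lemma 6(a). Therefore, almost surely,

$$\int_{s_\ell}^{s_{\ell+1}}\big(c_k[\underline t,X'](u_t,v_t)-c_k[\underline t,X'](u'_t,v'_t)\big)\,dt\le\Theta_\ell+(s_{\ell+1}-s_\ell)\big(2\varepsilon+2M1_{\mathcal N_{k,\ell}}\big).$$

Any interval $[0,t]$ consists of complete windows and at most one incomplete window. The incomplete one contributes at most $4M/K$ to the defect. Hence

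$$R\le\frac{4M}K+2\varepsilon+\sum_\ell\Theta_\ell+2M\sum_{k,\ell}(s_{\ell+1}-s_\ell)1_{\mathcal N_{k,\ell}}+2\sum_k\int_0^1\big\|c_k[t,X']-c_k[\underline t,X']\big\|\,dt .$$

By (5) and (7),

$$ER\le C\varepsilon\qquad\text{for all }\alpha'\text{ and }\beta.\tag{8}$$

### Step 3: conclusion

Take $\alpha'$ optimal in $\Gamma^0_\pi$. By Lemmas 2 and 3 and (8), the strategy $\alpha$ satisfies, for every rule $\beta$,

$$J(\alpha,\beta)\le J(\alpha',\beta')+C\sqrt\varepsilon\le W^0_\pi+C\sqrt\varepsilon .$$

Now exchange the players and replace $f,g,\varphi_i$ by their negatives. This preserves (I), after replacing $p$ by $-p$, and the same $U_0,V_0$ can be used. So player 2 has a strategy with uniform delay that guarantees $W^0_\pi-C\sqrt\varepsilon$ against every rule. Thus

$$W^0_\pi-C\sqrt\varepsilon\le W^-\le W^+\le W^0_\pi+C\sqrt\varepsilon .$$

Since $\varepsilon$ is arbitrary, $W^+=W^-=W$. For every $\pi$ satisfying (4), the two strategies are $C\sqrt\varepsilon$-optimal, and $|W_\pi-W|\le C\sqrt\varepsilon$ by Lemma 5. This proves Theorems A and B. ∎

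**Remark.** The question behind [16] is how much information a player must reveal in order to play well. The strategy above uses private information only through the $N$ symbols $u'_0,\dots,u'_{N-1}\in U_0$. For a given accuracy, $N$ and $U_0$ can be chosen independently of the filtrations. So a fixed number of bits suffices, however rich the private information is.

## 7. Proof of Theorem D

We first find approximate equilibria of the grid game, and then transfer them to continuous time.

**Lemma 7.** *Under (AC), the nonzero-sum game $\Gamma^0_\pi$ has an ε-equilibrium for every $\varepsilon>0$.*

*Proof.* Work on $\Omega^3$, with coordinates $(z_0,z_1,z_2)$ and measure $Q=P\otimes P\otimes P$. A $\mathcal G^i_t$-measurable function is the restriction to the diagonal of a $\mathcal P^0_t\otimes\mathcal P^i_t$-measurable function. We may therefore regard plans of player $i$ as functions of $(z_0,z_i)$. By (1), (AC) and the Radon–Nikodym theorem,

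$$J^i=\sum_hE_Q\big[r^1_{N-1}(h)\,r^2_{N-1}(h)\,H^i_h\big],\qquad H^i_h\in L^1(Q).$$

Plans are bounded by 1, so a small $L^1$ change in the kernels $H^i_h$ changes all payoffs uniformly little. We may thus assume that each kernel is a finite linear combination of indicators of product sets. The kernels then depend on $z_0$ only through a finite-valued $\mathcal P^0_1$-measurable variable $Z_N$.

Fix $\gamma>0$. For $m=N,\dots,1$, choose a finite-valued $\mathcal P^0_{t_{m-1}}$-measurable vector $Z_{m-1}$ within $\ell^1$-distance $\gamma$ of the conditional law of $Z_m$ given $\mathcal P^0_{t_{m-1}}$. Write $Z_{\le m}=(Z_0,\dots,Z_m)$. Call a plan *restricted* if each $r_m$ depends on $z_0$ only through $Z_{\le m}$.

For restricted plans, expand $J^i$ over the values of $Z_{\le N}$ and the product sets. By independence under $Q$, it becomes a finite sum of products of a weak\* continuous linear functional of $r^1$ and one of $r^2$. The payoffs are therefore jointly continuous, and affine in each plan, on compact convex sets. The Kakutani–Fan–Glicksberg fixed point theorem [15] gives an equilibrium $(r^1,r^2)$ among restricted plans.

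Let $r$ be any plan of player 1, and put $\tilde r_m=E_Q[r_m\mid Z_{\le m},z_1]$. We claim that, for $1\le m\le N$,

$$\big\|E_Q[r_{m-1}\mid Z_{\le m},z_1]-\tilde r_{m-1}\big\|_{L^1}\le2\gamma.\tag{9}$$

Fix $z_1$, and let $\chi$ be a function of $Z_{\le m}$ with $|\chi|\le1$. By construction, $E[\chi\mid\mathcal P^0_{t_{m-1}}]$ is within $\gamma$ of a function of $Z_{\le m-1}$. It is therefore within $2\gamma$ of $E[\chi\mid Z_{\le m-1}]$. Hence

$$E[\chi(r_{m-1}-\tilde r_{m-1})]=E\big[r_{m-1}\big(E[\chi\mid\mathcal P^0_{t_{m-1}}]-E[\chi\mid Z_{\le m-1}]\big)\big]\le2\gamma,$$

which proves (9).

Define a restricted plan by

$$\hat r_{-1}=1,\qquad\hat r_m=\hat r_{m-1}\,\frac{\tilde r_m}{\sum_{u'_m}\tilde r_m},$$

reading the fraction as $1/|U_0|$ when its denominator vanishes. The denominator equals $E_Q[r_{m-1}\mid Z_{\le m},z_1]$. So $\hat r_0=\tilde r_0$, and (9) gives $\|\hat r_m-\tilde r_m\|_{L^1}\le2m\gamma$ by induction.

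The payoff $J^1(r,r^2)$ is unchanged if $r_{N-1}$ is replaced by $E_Q[r_{N-1}\mid Z_{\le N},z_1]$. This variable is within $2N\gamma$ of $\hat r_{N-1}$ in $L^1$. Therefore

$$J^1(r,r^2)\le J^1(\hat r,r^2)+2N\gamma\sum_h\|H^1_h\|\le J^1(r^1,r^2)+2N\gamma\sum_h\|H^1_h\|.$$

The same argument applies to player 2. The kernels were fixed before $\gamma$, so the error can be made arbitrarily small. ∎

*Proof of Theorem D.* Take $\varepsilon,U_0,V_0,\pi$ as in Sections 5 and 6, with $f=0$. Let $(\alpha',\beta')$ be an ε-equilibrium of $\Gamma^0_\pi$.

For $v\in\mathcal V$, set $[v]_m=a$ if $a\in V_0$ and $v=a$ almost everywhere on some right neighbourhood of $t_m$. If there is no such $a$, let $[v]_m$ be a fixed element of $V_0$. Call stage $m$ *regular* if $v=[v]_m$ almost everywhere on $[t_m,t_{m+1})$. Let $\mu$ be the first irregular stage, with $\mu=\infty$ if there is none.

Define a strategy $\alpha$ as follows. Player 1 simulates a grid play in which $\alpha'$ chooses $u'_m$.

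- For $m\le\mu$, she plays $u_m=u'_m$ and, at the end of the stage, records $v'_m=[v]_m$.
- For $m>\mu$, she obtains $(u_m,v'_m)$ from the translator of Section 6, with the integrals $D^i_\ell$ restricted to times after $t_{\mu+1}$.

At time $t_m$ she knows whether $m\le\mu$, so this is a strategy. Define $\beta$ from $\beta'$ symmetrically. Under $(\alpha,\beta)$ every stage is regular for both players, and the outcome is that of $(\alpha',\beta')$.

Suppose player 2 deviates to a strategy $\tilde\beta$, with partition $(a_j)$. We check that the simulated actions $v'_m$ come from a grid strategy $\tilde\beta'$. From $\mathcal G^2_{t_m}$, his seed and $u'_0,\dots,u'_{m-1}$, player 2 can reconstruct all four controls before $t_m$. If $m>\mu$, he can then compute the translator's output.

If $m\le\mu$, choose $j$ with $a_j\le t_m<a_{j+1}$. The control $v$ on $[0,a_{j+1}]$ is determined by his information at time $a_j$. So he can compute $[v]_m$ without knowing $u'_m$. This defines $\tilde\beta'$.

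The real and simulated plays agree before stage $\mu$, and that stage contributes at most $2M|\pi|$ to the defect. For the later stages, Steps 1 and 2 of Section 6 apply. The random starting time causes no difficulty: this translator draws no random actions, so Step 1 holds path by path. Thus $ER\le C\varepsilon$, and Lemma 3 gives

$$J^2(\alpha,\tilde\beta)\le J^2(\alpha',\tilde\beta')+C\sqrt\varepsilon\le J^2(\alpha',\beta')+\varepsilon+C\sqrt\varepsilon=J^2(\alpha,\beta)+\varepsilon+C\sqrt\varepsilon .$$

Deviations of player 1 are handled symmetrically. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 8. Theorem B fails with controlled volatility

**Proposition E.** *If the volatility may depend on the controls, then $W_\pi$ need not converge. This can happen along dyadic partitions, with two actions per player and only one informed player.*

*Proof.* For convenience take the horizon $[0,2]$. Let $U=V=\{-1,1\}$, $X_0=0$, and

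$$dX^1_t=u_tv_t\,dB_t,\qquad dX^2_t=\chi(t)u_t\,dt,\qquad J=E\big[\sin(X^1_1)\,X^2_2\big].$$

Here $\chi\ge0$ is continuous, vanishes on $[0,1]$ and has integral 1. Since $|X^2|\le1$, the terminal payoff can be taken bounded and Lipschitz.

Let $\Lambda\subset\mathbb N$ contain arbitrarily long intervals and have arbitrarily long gaps. Let $\mathsf H\subset L^2[0,1]$ be the closed span of the Haar functions whose level lies in $\Lambda$, where level $j$ consists of $2^j$ functions. Let $\Pi$ be the orthogonal projection onto $\mathsf H$.

The filtration $\mathcal G^2$ is trivial. The filtration $\mathcal G^1$ is trivial before time 1. From time 1 on, it is generated by the variables $\int_0^1e\,dB$ with $e\in\mathsf H$.

Consider the partition $\pi_k$ of mesh $2^{-k}$, and put $w=(u_tv_t)_{t\le1}$. This step function is determined by the seeds, and player 1 knows it at time 1. Let $s=\|\Pi w\|_{L^2}$. Given the seeds, $X^1_1$ is the sum of an observed centred Gaussian of variance $s^2$ and an independent one of variance $1-s^2$. The lowest expected payoff that player 1 can obtain from time 1 on is therefore $-\Psi(s)$, where

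$$\Psi(s)=e^{-(1-s^2)/2}\,E|\sin(sG)|,\qquad G\sim N(0,1).$$

Either player can make $w$ uniformly distributed over the sign-valued step functions, by playing independent fair signs. Hence $W_{\pi_k}=-E\Psi(\|\Pi w\|_{L^2})$ for such a uniform $w$. Each Haar coefficient of $w$ of level below $k$ has variance $2^{-k}$, and those of higher level vanish. So

$$E\|\Pi w\|_{L^2}^2=\sum_{j\in\Lambda,\ j<k}2^{j-k}.$$

By the choice of $\Lambda$, this tends to 1 along one subsequence and to 0 along another. Since $0\le\|\Pi w\|_{L^2}\le1$ and $\Psi$ is continuous, the sequence $W_{\pi_k}$ has both $-\Psi(1)<0$ and $-\Psi(0)=0$ as limit points. ∎

## References

1. R. J. Aumann, M. Maschler, *Repeated Games with Incomplete Information*, MIT Press, 1995.
2. D. Blackwell, An analog of the minimax theorem for vector payoffs, *Pacific J. Math.* 6 (1956).
3. R. Buckdahn, P. Cardaliaguet, C. Rainer, Nash equilibrium payoffs for nonzero-sum stochastic differential games, *SIAM J. Control Optim.* 43 (2004).
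4. R. Buckdahn, M. Quincampoix, C. Rainer, Y. Xu, Differential games with asymmetric information and without Isaacs' condition, arXiv:1407.4368.
5. P. Cardaliaguet, Differential games with asymmetric information, *SIAM J. Control Optim.* 46 (2007).
6. P. Cardaliaguet, C. Jimenez, M. Quincampoix, Pure and random strategies in differential game with incomplete informations, *J. Dyn. Games* 1 (2014).
7. P. Cardaliaguet, C. Rainer, Stochastic differential games with asymmetric information, *Appl. Math. Optim.* 59 (2009); erratum, ibid. 68 (2013).
8. P. Cardaliaguet, C. Rainer, D. Rosenberg, N. Vieille, Markov games with frequent actions and incomplete information, arXiv:1307.3365.
9. T. De Angelis, N. Merkulov, J. Palczewski, On the value of non-Markovian Dynkin games with partial and asymmetric information, *Ann. Appl. Probab.* 32 (2022).
10. F. Gensbittel, Continuous-time limit of dynamic games with incomplete information and a more informed player, *Int. J. Game Theory* 45 (2016).
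11. F. Gensbittel, Continuous-time Markov games with asymmetric information, arXiv:1802.08536.
12. F. Gensbittel, M. Pęski, J. Renault, Value-based distance between information structures, arXiv:2109.06656.
13. F. Gensbittel, C. Rainer, A two player zerosum game where only one player observes a Brownian motion, arXiv:1610.02955.
14. Y. Freund, R. Schapire, Adaptive game playing using multiplicative weights, *Games Econom. Behav.* 29 (1999).
15. I. L. Glicksberg, A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points, *Proc. Amer. Math. Soc.* 3 (1952).
16. C. Grün, A BSDE approach to stochastic differential games with incomplete information, *Stochastic Process. Appl.* 122 (2012).
17. N. N. Krasovskii, A. I. Subbotin, *Game-Theoretical Control Problems*, Springer, 1988.
18. J.-F. Mertens, S. Zamir, The value of two-person zero-sum repeated games with lack of information on both sides, *Int. J. Game Theory* 1 (1971–72).
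19. P. Milgrom, R. Weber, Distributional strategies for games with incomplete information, *Math. Oper. Res.* 10 (1985).
20. M. Oliu-Barton, Differential games with asymmetric and correlated information, arXiv:1403.7498.
21. M. Sion, On general minimax theorems, *Pacific J. Math.* 8 (1958).
22. S. Sorin, Limit value of dynamic zero-sum games with vanishing stage duration, arXiv:1603.09089.
23. B. von Stengel, Efficient computation of behavior strategies, *Games Econom. Behav.* 14 (1996).
24. S. Zamir, On the relation between finitely and infinitely repeated games with incomplete information, *Int. J. Game Theory* 1 (1971–72).
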